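\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\Hi}{H_{\infty}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Xb}{X_{\bullet}}
\newcommand{\Yb}{Y_{\bullet}}
\newcommand{\Zb}{Z_{\bullet}}
\newcommand{\Qb}{Q_{\bullet}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title{Singular cubes and the multiplicativity of the K\"unneth spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tilson's theorem that the K\"unneth spectral sequence is multiplicative and that, for commutative algebras, its filtration has an $\Hi$-structure.
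The proof uses a functorial free resolution whose cells are singular cubes.
A product of cubes is a cube, so the multiplication on this resolution is given by a formula and is strictly associative.
\end{abstract}

\tableofcontents

\section{Introduction}

Homological algebra over a ring spectrum $R$ is tied to homological algebra over $R_*=\pi_*R$ by the K\"unneth spectral sequence
\[
E^2_{s,t}=\Tor^{R_*}_{s,t}(A_*,B_*)\Longrightarrow \pi_{s+t}(A\wedge_R B)
\]
of \cite[Chapter IV]{EKMM}.
To construct it, one realizes a projective resolution of $A_*$ as a filtration of $A$ and smashes with $B$.
When $A$ and $B$ are algebras, one wants the differentials to be derivations.
The difficulty is that the product of $A$ has no reason to respect the filtration.
Tilson \cite{Tilson} overcame this with a comparison theorem that corrects a map, one stage at a time, until it does.
He obtained the following result.

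\begin{thm*}[Multiplicativity of the K\"unneth spectral sequence]
For algebras $A$ and $B$ over a commutative $S$-algebra $R$, the K\"unneth spectral sequence is multiplicative.
If $A$ and $B$ are commutative, then the K\"unneth filtration carries an $\Hi$-structure lying over the commutative $S$-algebra structure of $A\wedge_R B$.
\end{thm*}

We prove it by choosing a resolution on which nothing has to be corrected.
Let $A(k)$ be the $k$th space of $A$.
We build $Q_nA$ from $Q_{n-1}A$ by attaching one cell for each singular cube $b:I^d\to A(k)$ together with a lift of its boundary to $Q_{n-1}A$.
This filtration realizes a free resolution of $A_*$.
Given a cell $b$ of stage $i$ and a cell $b'$ of stage $j$, form the cube
\[
(u,v)\longmapsto b(u)\cdot b'(v).
\]
By induction its boundary has already been lifted to stage $i+j-1$, so it \emph{is} a cell of stage $i+j$.
This defines the product.
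Including a cell of $E\Sigma_r$ as a further factor defines the $\Hi$-structure.

The argument proves more than the theorem asks.
The product is strictly associative and unital, and all the structure is strictly natural.
In \cite{Tilson}, associativity and naturality hold up to homotopy.

\subsection{Outline}
Section \ref{sec:filtrations} contains the definitions.
The main argument is Section \ref{sec:singular}, where we construct $\Qb A$ and read off its multiplicative structure.
In Section \ref{subsec:construction} we deduce the theorem for this resolution.
Section \ref{subsec:other}, on which nothing earlier depends, extends the theorem to every projective resolution.

\subsection{Conventions}
We use orthogonal spectra \cite{MMSS}, because their cells are singular cubes.
They are related to the $S$-modules used in \cite{Tilson} by a symmetric monoidal Quillen equivalence, which induces Quillen equivalences for modules, algebras and commutative algebras \cite[Chapter I]{MM}.
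The theorem may therefore be proved in either setting.

Throughout, $R$ is a commutative ring spectrum, modules are $R$-modules, and $\wedge$ between modules means $\wedge_R$.
Modules have the stable model structure of \cite[\S12]{MMSS}.
It is topological and satisfies the pushout-product axiom, and smashing with a cofibrant module preserves weak equivalences.
As usual, $A$ and $B$ are chosen so that $A\wedge B$ is the derived smash product.

We also use the standard passage from filtrations to spectral sequences, in the following form \cite[Chapter 4]{HR}; see also \cite{Dugger}.

\begin{thm*}[Pairings]
Let $\Xb$ be a sequence of orthogonal spectra, with maps $X_i\wedge_S X_j\to X_{i+j}$ that commute strictly with the maps of the sequence in each variable.
Then each page $E^r$, $r\geq 1$, of its spectral sequence has a product for which $d^r$ satisfies the Leibniz rule.
The product on $E^1$ is induced by the maps of filtration quotients, and the product on $E^{r+1}$ is induced by that on $E^r$.
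The product on $E^\infty$ is compatible with that on $\colim_n \pi_*X_n$.
\end{thm*}

\subsection{Relation to other work}
The theorem and the notion of an $\Hi$-filtration are taken from \cite{Tilson}, which builds on Bruner's work in \cite{HRS} and identifies an error in the earlier argument of \cite{BL}.
We use no result of \cite{Tilson}.

A second route to a multiplicative spectral sequence, which we know as folklore, filters $A\wedge_RB$ by $\tau_{\geq\bu}A\wedge_{\tau_{\geq\bu}R}\tau_{\geq\bu}B$.
It rests on relative tensor products in the $\infty$-category of filtered spectra and on the lax symmetric monoidal structure of the Whitehead tower, for which see \cite[Proposition 2.16]{Keenan} or \cite{Balderrama}.
This gives an $E_\infty$-structure, but on a different filtration.
Matching the two spectral sequences requires a further comparison, for example by d\'ecalage \cite{Antieau}, and the $\Hi$-structure on the K\"unneth filtration is then still to be constructed.
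The skeletal filtration of the bar construction is also multiplicative \cite{KP}, but its $E^2$-page is identified with $\Tor$ only under flatness hypotheses.
Our construction produces the K\"unneth filtration itself, using only pushouts and smash products.

The ingredients have a history.
The modules $Q_nA$ are the stages of Quillen's small object argument \cite{Quillen}, and they form a cellular tower for the ghost projective class of Christensen \cite{Christensen}.
Athorne \cite{Athorne} showed that a version of the small object argument gives a right adjoint on cell complexes and cell-preserving maps; Theorem \ref{thm:singular}(b) is a statement of that kind.
The interaction of the small object argument with monoidal structures is studied in \cite{NW} and \cite{Riehl}.
Using cubes because they are closed under products goes back to Serre \cite{Serre}.
What is new here, to our knowledge, is the observation that these ideas together give a strictly multiplicative K\"unneth filtration.

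\section{Filtrations and Cubes}
\label{sec:filtrations}

\subsection{Basic definitions}

\begin{dfn}
A \underline{filtration} $\Yb$ is a sequence of modules $*=Y_{-1}\to Y_0\to Y_1\to\cdots$.
We write $Y$ for its colimit.
Maps of filtrations commute strictly with the maps of the sequences.
The filtration is \underline{projective} if each $Y_{n-1}\to Y_n$ is a cofibration and each $\pi_*(Y_n/Y_{n-1})$ is a projective $R_*$-module.

A filtration \underline{over} $M$ is one equipped with a map $\ep:Y\to M$.
It is \underline{exact} if $\pi_*Y_0\to M_*$ is onto and, for $n\geq 1$, the kernel of $\pi_*Y_{n-1}\to M_*$ maps to zero in $\pi_*Y_n$.
\end{dfn}

Let $C_n$ be the mapping cone of $Y_n\to M$, so that $C_{-1}=M$.
By the long exact sequences, $\Yb$ is exact if and only if $\pi_*C_{n-1}\to\pi_*C_n$ is zero for all $n\geq 0$.
This is the form of the condition used in \cite{Tilson}.

\begin{lemma}
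\label{lem:resolution}
If $\Yb$ is projective and exact over $M$, then $\ep$ is a weak equivalence, and the modules $P_n=\pi_{*+n}(Y_n/Y_{n-1})$ with the differential $d^1$ form a projective resolution of $M_*$.
\end{lemma}
\begin{proof}
Exactness gives $\colim_n\pi_*Y_n=M_*$.
It also breaks the long exact sequence of the cofiber sequence $Y_n/Y_{n-1}\to C_{n-1}\to C_n$ into short exact sequences
\[
0\lra \pi_{*+1}C_n\lra \pi_*(Y_n/Y_{n-1})\lra \pi_*C_{n-1}\lra 0 .
\]
These splice together to give the resolution.
\end{proof}

Let $F_k$ be the left adjoint of the functor taking an orthogonal spectrum to its $k$th space.
For $k,d\geq 0$, define the \underline{cube} $I^{k,d}$ and its boundary by
\[
I^{k,d}=R\wedge_S F_k(I^d_+),\qquad \partial I^{k,d}=R\wedge_S F_k(\partial I^d_+).
\]
A map of modules $I^{k,d}\to M$ is thus a singular cube $I^d\to M(k)$.
The inclusion of the boundary is a cofibration, with quotient weakly equivalent to $\Sigma^{d-k}R$.
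The canonical isomorphisms $F_kK\wedge_S F_lL\cong F_{k+l}(K\wedge L)$ of \cite[Lemma 1.8]{MMSS} give isomorphisms
\begin{equation}
\label{eq:cubes}
I^{k,d}\wedge I^{l,m}\cong I^{k+l,d+m}.
\end{equation}
These are associative and unital, with unit $I^{0,0}=R$.
They identify the pushout-product of the two boundary inclusions with the boundary inclusion of the product.

\begin{dfn}
A \underline{cubical filtration} is a filtration $\Yb$ together with a presentation of each $Y_n$ as the result of attaching a set of cubes to $Y_{n-1}$ along their boundaries.
The characteristic maps $e:I^{k,d}\to Y_n$ are the \underline{cells of stage $n$}, and $\partial e:\partial I^{k,d}\to Y_{n-1}$ denotes the attaching map.
A map $f$ of cubical filtrations is \underline{cell-preserving} if $fe$ is a cell of stage $n$ whenever $e$ is.
\end{dfn}

A cubical filtration is projective.
Since $Y_{n-1}\to Y_n$ is injective, a cell determines its attaching map.

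\subsection{Monoidal Structures}

Filtrations form a symmetric monoidal category under
\[
(\Yb\wedge\Zb)_n=\colim_{i+j\leq n}Y_i\wedge Z_j .
\]
The colimit of $\Yb\wedge\Zb$ is $Y\wedge Z$.
We regard a module as a constant filtration, so that the unit is $R$.
It is cubical, with a single cell.

A CW complex $E$ is always filtered by its skeleta.
Then $R\wedge E_+$ is cubical, with cells $I^{0,d}$ of stage $d$, and we write $E_+\wedge\Yb$ for its smash product with $\Yb$.
A \underline{filtered homotopy} is a map $I_+\wedge\Yb\to\Zb$.

Fix contractible free $\Sigma_r$-CW complexes $E\Sigma_r$, with $E\Sigma_0$ and $E\Sigma_1$ points, and put
\[
D_r\Yb=E\Sigma_{r+}\wedge_{\Sigma_r}\Yb^{\wedge r}.
\]
Choose equivariant characteristic maps for $E\Sigma_r$, and one cell from each orbit.

\begin{lemma}
\label{lem:products}
If $\Yb$ and $\Zb$ are cubical, then so are $\Yb\wedge\Zb$ and $D_r\Yb$.
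The cells of $\Yb\wedge\Zb$ are the products $e\wedge e'$ of cells.
The cells of $D_r\Yb$ are the products $c\wedge e_1\wedge\cdots\wedge e_r$, where $c$ is a chosen cell of $E\Sigma_r$ and the $e_i$ are cells of $\Yb$.
The stage of a product is the sum of the stages of its factors.
\end{lemma}
\begin{proof}
The colimit $(\Yb\wedge\Zb)_n$ is obtained from $(\Yb\wedge\Zb)_{n-1}$ by a pushout along the wedge, over $i+j=n$, of the pushout-products of $Y_{i-1}\to Y_i$ and $Z_{j-1}\to Z_j$.
Pushout-products preserve wedges and cobase changes in each variable, so \eqref{eq:cubes} proves the claim for $\Yb\wedge\Zb$.

In particular $E\Sigma_{r+}\wedge\Yb^{\wedge r}$ is cubical.
The wedge of the cubes attached at stage $n$ is freely induced, as a $\Sigma_r$-object, from the wedge of those whose first factor is a chosen cell.
Passing to orbits preserves pushouts, which proves the claim for $D_r\Yb$.
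\end{proof}

It follows that $\wedge$ and $D_r$ take cell-preserving maps to cell-preserving maps.
The associativity and unit isomorphisms are cell-preserving because \eqref{eq:cubes} is associative and unital.

A chosen vertex of $E\Sigma_2$ gives a natural map $\iota:\Yb\wedge\Yb\to D_2\Yb$.
Equivariant cellular maps $E\Sigma_j\times E\Sigma_k\to E\Sigma_{j+k}$ and $E\Sigma_j\times (E\Sigma_k)^j\to E\Sigma_{jk}$ give natural maps
\[
\alpha:D_j\Yb\wedge D_k\Yb\lra D_{j+k}\Yb,\qquad \beta:D_jD_k\Yb\lra D_{jk}\Yb .
\]
The next definition is the filtered form, used in \cite{Tilson}, of \cite[Definition I.3.1]{HRS}.

\begin{dfn}
An \underline{$\Hi$-structure} on $\Yb$ consists of maps of filtrations $\xi_r:D_r\Yb\to\Yb$ for $r\geq 0$, with $\xi_1$ the identity, such that there are filtered homotopies
\begin{equation}
\label{eq:Hinfty}
\xi_{j+k}\circ\alpha\simeq \xi_2\circ\iota\circ(\xi_j\wedge\xi_k),
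\qquad
\xi_{jk}\circ\beta\simeq \xi_j\circ D_j\xi_k
\qquad (j,k\geq 0).
\end{equation}
\end{dfn}

Thus $\xi_r$ is a strictly compatible family of maps $E\Sigma_{r+}^{(m)}\wedge_{\Sigma_r}(\Yb^{\wedge r})_n\to Y_{m+n}$.
Taking the ground ring to be $S$ gives the notion for filtered spectra.

\section{The Singular Filtration}
\label{sec:singular}

\begin{dfn}
The \underline{singular filtration} $\Qb M$ over a module $M$ is defined inductively, starting from $Q_{-1}M=*$.
Given $\ep:Q_{n-1}M\to M$, consider the set of all commutative squares
\[
\xymatrix{
\partial I^{k,d}\ar[r]^-{a}\ar[d] & Q_{n-1}M\ar[d]^{\ep}\\
I^{k,d}\ar[r]^-{b} & M
}
\]
with $k,d\geq 0$.
Form $Q_nM$ by attaching a cube along $a$ for each square, and extend $\ep$ over that cube by $b$.
We write $[a,b]$ for the resulting cell of stage $n$.
\end{dfn}

\begin{theorem}
\label{thm:singular}
Let $M$ be a module and $\Yb$ a cubical filtration.
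\begin{enumerate}
\item[(a)] The cubical filtration $\Qb M$ is exact over $M$.
\item[(b)] For each map $g:Y\to M$ there is exactly one cell-preserving map $g^\sharp:\Yb\to\Qb M$ with $\ep g^\sharp=g$.
\item[(c)] Two maps of filtrations $f_0,f_1:\Yb\to\Qb M$ are filtered homotopic whenever $\ep f_0$ and $\ep f_1$ are homotopic.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) An element of $M_*$ is represented by a map $b:(I^d,\partial I^d)\to(M(k),*)$.
The cell $[*,b]$ of stage $0$ represents a preimage in $\pi_*Q_0M$.
An element of the kernel of $\pi_*Q_{n-1}M\to M_*$ is represented, for $k$ large, by a map $a:\partial I^d\to (Q_{n-1}M)(k)$ such that $\ep a$ extends to some $b:I^d\to M(k)$.
The cell $[a,b]$ kills this element in $Q_nM$.

(b) Suppose $g^\sharp$ has been defined on $Y_{n-1}$, and let $e$ be a cell of stage $n$.
A cell of $Q_nM$ is determined by its attaching map and its composite with $\ep$, so we are forced to put
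\[
g^\sharp e=[\,g^\sharp\partial e,\ ge\,].
\]
This formula defines the extension to the pushout $Y_n$.

(c) Let $h:I_+\wedge Y\to M$ be a homotopy from $\ep f_0$ to $\ep f_1$.
We define $H:I_+\wedge\Yb\to\Qb M$ over $h$ by induction on the stage.
On the cells of the two ends use $f_0$ and $f_1$.
Send every other cell $e$ to $[\,H\partial e,\ he\,]$.
\end{proof}

In particular $\Qb$ is a functor: a map $\varphi:M\to N$ induces $\Qb\varphi=(\varphi\ep)^\sharp$.

\begin{cor}
\label{cor:mult}
If $A$ is an $R$-algebra, then $\Qb A$ is a strictly associative and unital monoid in filtrations, and $\ep$ is a map of algebras.
Maps of algebras induce maps of monoids.
\end{cor}
\begin{proof}
Let $m$ and $u$ be the product and unit of $A$, and put
\[
\mu=(m\circ(\ep\wedge\ep))^\sharp:\Qb A\wedge\Qb A\lra\Qb A,
\qquad
\eta=u^\sharp:R\lra \Qb A .
\]
The maps $\mu(\mu\wedge 1)$ and $\mu(1\wedge\mu)$ are cell-preserving, and they have the same composite with $\ep$ because $m$ is associative.
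By Theorem \ref{thm:singular}(b) they are equal.
The unit laws and naturality are likewise equations between cell-preserving maps that have the same composite with $\ep$.
\end{proof}

\begin{cor}
\label{cor:Hinfty}
If $A$ is a commutative $R$-algebra, then $\Qb A$ has an $\Hi$-structure with $\xi_2\iota=\mu$, for which $\ep\xi_r$ is the map
\[
\theta_r:D_rQA\lra A^{\wedge r}/\Sigma_r\lra A
\]
that forgets the coordinate in $E\Sigma_r$, applies $\ep$ to each factor, and multiplies.
Maps of commutative algebras commute strictly with the $\xi_r$.
\end{cor}
\begin{proof}
Put $\xi_r=\theta_r^\sharp$.
Uniqueness in Theorem \ref{thm:singular}(b) gives $\xi_1=1$, the equation $\xi_2\iota=\mu$, and naturality.
In each relation of \eqref{eq:Hinfty}, the two sides are maps out of a cubical filtration, by Lemma \ref{lem:products}.
They have the same composite with $\ep$, namely the product in $A$ of all the factors.
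Theorem \ref{thm:singular}(c) gives the filtered homotopies.
\end{proof}

\section{The K\"unneth spectral sequence}

\subsection{Construction and multiplicativity}
\label{subsec:construction}

Let $\Yb$ be a projective and exact filtration over $A$.
The filtrations that \cite{EKMM} and \cite{Tilson} associate to a resolution of $A_*$ are of this kind, and so is $\Qb A$ by Theorem \ref{thm:singular}(a).
The \underline{K\"unneth filtration} is $\Xb=\Yb\wedge B$.
By Lemma \ref{lem:resolution}, the map $\ep\wedge 1:X\to A\wedge B$ is a weak equivalence and the spectral sequence of $\Xb$ has
\[
E^1_{s,*}=P_s\otimes_{R_*}B_*,\qquad E^2_{s,*}=\Tor^{R_*}_{s,*}(A_*,B_*).
\]
This is the K\"unneth spectral sequence.
We do not distinguish between filtrations that are weakly equivalent stage by stage.

\begin{theorem}[Multiplicativity of the K\"unneth spectral sequence]
\label{thm:main}
Let $A$ and $B$ be $R$-algebras, and let $\Yb$ be any projective and exact filtration over $A$.
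Then the K\"unneth spectral sequence is multiplicative.
Its product is the usual product of $\Tor$ on $E^2$, and converges to the product of $\pi_*(A\wedge B)$.

If $A$ and $B$ are commutative, then the filtered spectrum $\Xb$ has an $\Hi$-structure that $\ep\wedge 1$ carries to the commutative $S$-algebra structure of $A\wedge B$.

For $\Yb=\Qb A$, the product on $\Xb$ is strictly associative and unital, and all the structure is strictly natural in $A$ and $B$.
\end{theorem}

\begin{proof}[Proof for $\Yb=\Qb A$]
By Corollary \ref{cor:mult}, $\Xb$ is the smash product of the monoids $\Qb A$ and $B$.
It is therefore a monoid, and $\ep\wedge1$ is a map of algebras.
The theorem on pairings makes the spectral sequence multiplicative, with the stated product on its abutment.

The product on $E^1=P_*\otimes_{R_*}B_*$ is formed from the product of $B_*$ and the chain map $P_*\otimes_{R_*}P_*\to P_*$ induced by $\mu$.
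This chain map covers the product of $A_*$, so the product on $E^2$ is by definition the usual one on $\Tor$.
In particular $E^2$ is associative and unital, and hence so are the later pages.

Now let $A$ and $B$ be commutative.
The functor $\Phi=-\wedge B$ from modules to spectra is lax symmetric monoidal, and it commutes with colimits and with smashing with spaces.
Writing $D^S_r$ for the extended power over $S$, we obtain natural maps
\[
\lambda_r:D^S_r(\Phi\Yb)\lra\Phi(D_r\Yb)
\]
that are compatible with $\iota$, $\alpha$ and $\beta$.
Give $\Xb=\Phi\Yb$ the structure maps $\Phi(\xi_r)\lambda_r$, with $\xi_r$ as in Corollary \ref{cor:Hinfty}.
Each relation \eqref{eq:Hinfty} for $\Xb$ is obtained from the same relation for $\Yb$ by applying $\Phi$ and precomposing both sides with one map.
Since $\Phi$ preserves filtered homotopies, the relations hold.
Finally, $\ep\xi_r=\theta_r$ implies that $(\ep\wedge 1)\Phi(\xi_r)\lambda_r$ applies $\ep\wedge 1$ to each factor and multiplies in $A\wedge B$.
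\end{proof}

\subsection{Other resolutions}
\label{subsec:other}

An arbitrary exact filtration has no cells $[a,b]$, but it contains maps that serve the same purpose.
To find them we first arrange that each $Y_n\to M$, $n\geq0$, is a fibration.
Starting from $Y'_{-1}=*$, factor
\[
Y'_{n-1}\cup_{Y_{n-1}}Y_n\lra Y'_n\lra M
\]
as an acyclic cofibration followed by a fibration.
By induction each $Y_n\to Y'_n$ is an acyclic cofibration.
So $Y'_\bu$ is again exact, and it is projective if $\Yb$ is.

Call a cofibration $K\to L$ of cofibrant modules a \underline{projective cell} if $\pi_*(L/K)$ is projective.
A pushout-product of projective cells is a projective cell, since its quotient is the smash product of the quotients.
A projective filtration has one projective cell at each stage.
The proof of Lemma \ref{lem:products}, read with these cells, shows that smash products and extended powers of projective filtrations are projective.

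The following is a form of Tilson's Comparison Theorem.
Its proof is a standard obstruction argument; compare \cite{CDI}.

\begin{prop}
\label{prop:other}
Let $\Yb$ be exact over $M$, with $Y_n\to M$ a fibration for all $n\geq 0$, and let $\Zb$ be projective.
Then every map $Z\to M$ lifts to a map of filtrations $\Zb\to\Yb$, and lifts of homotopic maps are filtered homotopic.
\end{prop}
\begin{proof}
We repeat the inductions of Theorem \ref{thm:singular}(b) and (c) with projective cells in place of cubes.
All that they require is a substitute for $[a,b]$.
That is, given a projective cell $K\to L$ and a commutative square formed by $a:K\to Y_{n-1}$ and $b:L\to M$, we need a map $L\to Y_n$ that extends $a$ and lifts $b$.

Let $\widehat C_n$ be a fibrant replacement of $C_n$, and let $W\to M$ be the homotopy fiber of $M\to \widehat C_n$.
Then $W\to M$ is a fibration, and by stability the canonical map $Y_n\to W$ is a weak equivalence.
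The square induces a map of mapping cones
\[
L\cup CK\lra C_{n-1}\lra C_n\lra \widehat C_n .
\]
This is zero on homotopy groups by exactness.
Its source has projective homotopy groups, so it is null-homotopic, and hence extends over the cone $CL$.
Such an extension is exactly a lift $L\to W$ of $b$ that agrees on $K$ with $K\to Y_n\to W$.

In the model category of modules under $K$ and over $M$, the object $L$ is cofibrant and $Y_n\to W$ is a weak equivalence of fibrant objects.
The existence of a map $L\to W$ in that category therefore implies the existence of a map $L\to Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for arbitrary $\Yb$]
We may assume that each $Y_n\to A$, $n\geq 0$, is a fibration.
Use Proposition \ref{prop:other} to lift $m\circ(\ep\wedge\ep)$ and $u$ to maps $\mu$ and $\eta$.
In the commutative case, lift $\theta_r$ to $\xi_r$ for $r\neq 1$, put $\xi_1=1$, and take $\mu=\xi_2\iota$ and $\eta=\xi_0$.

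The associative law, the unit laws and the relations \eqref{eq:Hinfty} each compare two maps out of a projective filtration that have the same composite with $\ep$.
By Proposition \ref{prop:other}, all of them hold up to filtered homotopy.
The proof in Section \ref{subsec:construction} now applies, with $\Xb$ a monoid up to filtered homotopy, because the theorem on pairings needs only the map $\mu$.
\end{proof}

The resulting multiplicative spectral sequence does not depend on $\Yb$ from $E^2$ on.
Indeed, Proposition \ref{prop:other} gives a map $\Qb A\to\Yb$ over $A$, which induces a map of projective resolutions of $A_*$.
On $E^2$ this is the canonical isomorphism of $\Tor$ algebras, so it is an isomorphism of algebras on every later page.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Antieau}
B.~Antieau.
\newblock Spectral sequences, d\'ecalage, and the Beilinson $t$-structure.
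\newblock arXiv:2411.09115.

\bibitem{Athorne}
T.~Athorne.
\newblock The coalgebraic structure of cell complexes.
\newblock arXiv:1202.6034.

\bibitem{BL}
A.~Baker and A.~Lazarev.
\newblock On the Adams spectral sequence for $R$-modules.
\newblock {\em Algebr. Geom. Topol.}, 1:173--199, 2001.

\bibitem{Balderrama}
W.~Balderrama.
\newblock Deformations of homotopy theories via algebraic theories.
\newblock arXiv:2108.06801.

\bibitem{HRS}
R.~R. Bruner, J.~P. May, J.~E. McClure, and M.~Steinberger.
\newblock {\em $H_\infty$ ring spectra and their applications}.
\newblock Lecture Notes in Mathematics 1176. Springer, 1986.

\bibitem{Christensen}
J.~D. Christensen.
\newblock Ideals in triangulated categories: phantoms, ghosts and skeleta.
\newblock {\em Adv. Math.}, 136:284--339, 1998.

\bibitem{CDI}
J.~D. Christensen, W.~G. Dwyer, and D.~C. Isaksen.
\newblock Obstruction theory in model categories.
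\newblock {\em Adv. Math.}, 181:396--416, 2004.

\bibitem{Dugger}
D.~Dugger.
\newblock Multiplicative structures on homotopy spectral sequences I.
\newblock arXiv:math/0305173.

\bibitem{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May.
\newblock {\em Rings, modules, and algebras in stable homotopy theory}.
\newblock Mathematical Surveys and Monographs 47. Amer. Math. Soc., 1997.

\bibitem{HR}
A.~Hedenlund and J.~Rognes.
\newblock A multiplicative Tate spectral sequence for compact Lie group actions.
\newblock {\em Mem. Amer. Math. Soc.}, 2024. arXiv:2008.09095.

\bibitem{Keenan}
L.~Keenan.
\newblock The May filtration on THH and faithfully flat descent.
\newblock arXiv:2004.12600.

\bibitem{KP}
L.~Keenan and M.~P\'eroux.
\newblock On products of skeleta.
\newblock arXiv:2510.18961.

\bibitem{MM}
M.~A. Mandell and J.~P. May.
\newblock Equivariant orthogonal spectra and $S$-modules.
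\newblock {\em Mem. Amer. Math. Soc.}, 159(755), 2002.

\bibitem{MMSS}
M.~A. Mandell, J.~P. May, S.~Schwede, and B.~Shipley.
\newblock Model categories of diagram spectra.
\newblock {\em Proc. London Math. Soc.}, 82:441--512, 2001.

\bibitem{NW}
M.~A. Nieper-Wi{\ss}kirchen.
\newblock Operads and jet modules.
\newblock arXiv:math/0508074.

\bibitem{Quillen}
D.~G. Quillen.
\newblock {\em Homotopical algebra}.
\newblock Lecture Notes in Mathematics 43. Springer, 1967.

\bibitem{Riehl}
E.~Riehl.
\newblock Monoidal algebraic model structures.
\newblock arXiv:1109.2883.

\bibitem{Serre}
J.-P. Serre.
\newblock Homologie singuli\`ere des espaces fibr\'es. Applications.
\newblock {\em Ann. of Math.}, 54:425--505, 1951.

\bibitem{Tilson}
S.~Tilson.
\newblock Power operations in the K\"unneth spectral sequence and commutative $\mathrm{H}\mathbb{F}_p$-algebras.
\newblock arXiv:1602.06736.

\end{thebibliography}

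\end{document}
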